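\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{egs}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title{Entangled edge states of maximal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Edge state, positive partial transpose, range criterion, constant rank, Krawtchouk polynomial}
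\subjclass[2020]{81P40, 15A30, 15A69, 33C45}

\begin{abstract}
We determine, for every $n\geq 4$, the maximal pairs $(\rk\rho,\rk\rho^\Gamma)$ attained by the entangled edge states $\rho$ with positive partial transpose on $\CC^n\otimes\CC^n$. On $\CC^m\otimes\CC^n$, with $m,n\geq 3$, we show that the bound of Kiem, Kye and Lee for the sum of the two ranks is always sharp up to one, and is attained if $m=n$ or if $m$ and $n$ are even. We also prove the conjecture of Heo and Kiem on the range criterion whenever the two dimensions, or the two codimensions, differ by at most three, by means of coverings of a grid with diagonals and antidiagonals.
\end{abstract}

\maketitle

\section*{Introduction}

A state $\rho$ on $\CC^m\otimes\CC^n$ with positive partial transpose $\rho^\Gamma$ (a PPT state) is called an edge state if no nonzero product vector $x\otimes y$ in the range of $\rho$ has its partial conjugate $\bar x\otimes y$ in the range of $\rho^\Gamma$. Such a state is entangled by the range criterion (\cite{Ho}), and every PPT state is a convex combination of a separable state and an edge state (\cite{LKHC}). The basic invariant of an edge state is its type $(p,q)=(\rk\rho,\rk\rho^\Gamma)$. Large subspaces contain many product vectors, so the question arises of how large the type can be. We refer to \cite{Kye} for a survey.

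The known restrictions are due to Kiem, Kye and Lee (\cite{KKL}). In terms of the coranks $k=mn-p$ and $\ell=mn-q$, they say that $k+\ell\geq m+n-2$, that is
\begin{equation}\label{bound}
p+q\leq 2mn-m-n+2,
\end{equation}
and that in the case of equality the coefficient of $z^{m-1}$ in $(1-z)^k(1+z)^\ell$ must vanish. This coefficient is a value of a Krawtchouk polynomial. For $m=n$ it vanishes exactly when $k$ is odd.

Much less is known about existence. The types of the edge states on $\CC^3\otimes\CC^3$ were classified by Kye and Osaka (\cite{KO}), and the maximal ones are $(8,6)$ and $(6,8)$. Choi, Kiem and Kye (\cite{CKK}) obtained edge states on $\CC^n\otimes\CC^n$ with $(k,\ell)=(1,2n-3)$ for $3\leq n\leq 1000$. To our knowledge this corank was open for general $n$, and no edge state on $\CC^n\otimes\CC^n$ with $k+\ell=2n-2$ and $k,\ell\geq3$ had been constructed.

There is a difficulty already in finding two subspaces which could be the ranges of $\rho$ and $\rho^\Gamma$. Heo and Kiem (\cite{HK}) conjectured that they exist at every zero of the Krawtchouk polynomial, and proved this when $\min(m,n)=2$, when $\min(k,\ell)=1$ and when $k=\ell$. Very recently Heo, Kiem and Lee (\cite{HKL}) settled the cases $\min(m,n)=3,4$, using among other things rank two vector bundles on $\PP^3$. For $m=n$ these results cover only the values $k=1,\ n-1,\ 2n-3$.

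Here we solve both problems, for subspaces and for states, when $m=n$, and we obtain several results for $m\neq n$.

As regards the subspaces, we take them invariant under a circle, so that an isolated solution of their equations must be a fixed point. This reduces the question to covering an $m\times n$ grid with $k$ antidiagonals and $\ell$ diagonals (Theorem \ref{covering}). Four explicit coverings then prove the Heo--Kiem conjecture whenever $|m-n|\leq3$ or $|k-\ell|\leq 3$ (Theorem \ref{heokiem}).

As regards the states, we give in Proposition \ref{deform} a linear condition under which the ranges of a PPT state and of its partial transpose can be moved freely. Applied to direct sums of small separable states, it produces edge states with $k+\ell\geq m+n-1$ (Theorem \ref{sums}). Applied to some Laplacians of graphs, it produces edge states attaining \eqref{bound}, for $m=n\geq3$ and every odd $k$, and for $m,n\geq4$ even and $k=\ell$ (Theorem \ref{main}). It follows (Corollary \ref{maximal}) that for every $n\geq4$ the maximal types on $\CC^n\otimes\CC^n$ are exactly
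\[
(n^2-k,\ n^2-2n+2+k)\quad(k=1,3,\dots,2n-3),\qquad (n^2,(n-1)^2),\qquad ((n-1)^2,n^2).
\]
In \S\ref{last} we deduce that \eqref{bound} is sharp up to one for all $m,n\geq3$. The Heo--Kiem conjecture in its full generality is not proved here, and in the same section we indicate what remains of it.

\section{Definitions and preliminary results}\label{prelim}

We denote by $e_{ij}=e_i\otimes e_j$ the standard basis of $\CC^m\otimes\CC^n$, and for a column vector $w$ we put $[w]=ww^*$. The symbol $[a,b]$ denotes an interval of integers. The partial transpose of a matrix $\rho$ is defined by
\begin{equation}\label{gamma}
\rho^\Gamma_{(i,j),(i',j')}=\rho_{(i',j),(i,j')}.
\end{equation}
It preserves Hermitian matrices, and we have $[x\otimes y]^\Gamma=[\bar x\otimes y]$ and $\tr(\sigma\rho^\Gamma)=\tr(\sigma^\Gamma\rho)$. States will not be normalized, so a \emph{PPT state} is a nonzero matrix $\rho$ such that $\rho$ and $\rho^\Gamma$ are positive semidefinite. Its \emph{corank} is the pair $(\dim\ker\rho,\dim\ker\rho^\Gamma)$.

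\begin{definition}
A pair $(D,E)$ of subspaces of $\CC^m\otimes\CC^n$ is \emph{nonsingular} if there are no nonzero vectors $x,y$ with $x\otimes y\in D$ and $\bar x\otimes y\in E$. An \emph{edge state} is a PPT state $\rho$ such that $(\ran\rho,\ran\rho^\Gamma)$ is nonsingular.
\end{definition}

If $(D,E)$ is nonsingular, then so is $(E,D)$, and so is $(D,\bar E)$ once the two factors are exchanged. Hence the existence of a nonsingular pair of codimensions $(k,\ell)$ is not affected by exchanging $k$ with $\ell$, or $m$ with $n$. Moreover $\rho^\Gamma$ is an edge state whenever $\rho$ is.

When $k+\ell=m+n-2$, we say that the quadruple $(m,n,k,\ell)$ is \emph{critical}. We call it a \emph{Krawtchouk zero} if in addition the coefficient of $z^{m-1}$ in $(1-z)^k(1+z)^\ell$ vanishes. The substitutions $z\mapsto -z$ and $z\mapsto1/z$ show that this notion has the same two symmetries.

\begin{thm}[\cite{KKL}]\label{kkl}
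If $\CC^m\otimes\CC^n$ contains a nonsingular pair of codimensions $(k,\ell)$, then either $k+\ell\geq m+n-1$ or $(m,n,k,\ell)$ is a Krawtchouk zero.
\end{thm}

The conjecture of Heo and Kiem asserts that a nonsingular pair exists at every Krawtchouk zero.

\begin{rem}
The equations of $D$ and $E$ can be written as $M(x)y=0$, where $M(x)$ has $k$ rows linear in $x$ and $\ell$ rows linear in $\bar x$. The pair is nonsingular exactly when $M(x)$ has constant rank $n$ for $x\neq0$. In this case $M$ embeds the trivial bundle of rank $n$ on $\PP^{m-1}$ in the smooth bundle $\cO(1)^{\oplus k}\oplus\overline{\cO(1)}{}^{\,\oplus\ell}$. For a critical quadruple the cokernel has rank $m-2$, and the Krawtchouk condition expresses the vanishing of its Chern class $c_{m-1}$.
\end{rem}

We list the Krawtchouk zeros which will concern us. They are well known (see \cite{KL}), but we include the short computation.

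\begin{lem}\label{zeros}
Up to the two symmetries, a Krawtchouk zero with $|m-n|\leq3$ or $|k-\ell|\leq3$ is of one of the following forms:
\begin{itemize}
\item[(A)] $m=n$, and $k,\ell$ are odd;
\item[(B)] $k=\ell$, and $m,n$ are even;
\item[(C)] $(m,n,k,\ell)=(4h,\ 4h+3,\ 6h+1,\ 2h)$, with $h\geq1$;
\item[(D)] $(m,n,k,\ell)=(2h+1,\ 6h+2,\ 4h+2,\ 4h-1)$, with $h\geq1$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\mu=m-1$, $\nu=n-1$ and $N=k+\ell=\mu+\nu$. Assume first that $\ell=k+\delta$ with $0\leq\delta\leq3$, so that the polynomial is $(1-z^2)^k(1+z)^\delta$. For $\delta=0$ the coefficient of $z^\mu$ vanishes exactly when $\mu$ is odd, which is (B). For $\delta=1$ it never vanishes. For $\delta=2$ it vanishes only if $\mu=2h$ and $\binom kh=\binom k{h-1}$. Then $k=2h-1$ and $\nu=2h$, so we are in case (A). For $\delta=3$ one of $\mu,\nu$ is even, say $\mu=2h$. The condition is $\binom kh=3\binom k{h-1}$, that is $k=4h-1$, and we get (D) with $k$ and $\ell$ exchanged.

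The coefficient of $z^\mu$ in $(1-z)^k(1+z)^\ell$, multiplied by $\binom Nk$, is the coefficient of $w^kz^\mu$ in the symmetric polynomial $(1+w+z-wz)^N$. Its vanishing is therefore preserved when $(\mu,\nu)$ is exchanged with $(k,\ell)$. This operation exchanges (A) with (B) and (C) with (D), and gives the case $|m-n|\leq3$.
\end{proof}

Solutions will be excluded by the following form of the transversality theorem. ``Almost all'' refers to the Lebesgue measure.

\begin{lem}\label{sard}
Let $\Omega$ be a smooth manifold on which a Lie group acts, with all orbits of dimension at least $h$. Let $\Pi$ be a real vector space of finite dimension, and let $F:\Pi\times\Omega\to\RR^q$ be a smooth map such that
\begin{enumerate}
\item $F(\cdot,\omega)$ is linear and surjective for every $\omega\in\Omega$;
\item the zero set of $F(\pi,\cdot)$ is invariant under the group for every $\pi\in\Pi$.
\end{enumerate}
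If $\dim\Omega-q<h$, then $F(\pi,\cdot)$ has no zeros for almost all $\pi$.
\end{lem}

\begin{proof}
By (1) the map $F$ is a submersion. Hence $0$ is a regular value of $F(\pi,\cdot)$ for almost all $\pi$ (\cite[Ch.~2, \S3]{GP}). For such $\pi$ the zero set is empty or is a submanifold of dimension $\dim\Omega-q$. If it is not empty it contains an orbit, and this is impossible because $\dim\Omega-q<h$.
\end{proof}

\begin{rem}\label{dense}
If $k+\ell\geq m+n-1$, the nonsingular pairs are dense among the pairs of codimensions $(k,\ell)$. To see this, apply Lemma \ref{sard} to $\Omega=(\CC^m\setminus0)\times(\CC^n\setminus0)$ with the action of $(\CC^*)^2$, taking for $\Pi$ the space of coefficients of the $k+\ell$ equations. Here $\dim\Omega-q\leq2$ and $h=4$. In the critical case $\dim\Omega-q=4$, so one more dimension of symmetry is needed.
\end{rem}

\section{Nonsingular pairs in the critical case}\label{pairs}

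In this section we obtain the missing symmetry from a circle. We give integer weights $u_i$ and $v_j$ to the basis vectors of $\CC^m$ and $\CC^n$, and we denote by $U$ and $V$ the multisets of these weights. The multiplicity of $u$ in $U$ is written $U(u)$. The index pairs $(i,j)$ are the points of the \emph{grid}. Those with $u_i+v_j=s$ form the \emph{antidiagonal} $s$, and those with $v_j-u_i=t$ form the \emph{diagonal} $t$. Nonempty antidiagonals and diagonals are called \emph{lines}. An antidiagonal and a diagonal always count as different lines, even if they have the same points.

\begin{definition}\label{defcov}
A \emph{covering of size} $(m,n,k,\ell)$, where $m,n\geq1$, consists of four multisets of integers $U,V,S,T$, of cardinalities $m,n,k,\ell$, such that
\begin{equation}\label{cover}
S(u+v)+T(v-u)\geq U(u)+V(v)-1\qquad\text{for all }u\in U,\ v\in V.
\end{equation}
\end{definition}

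When $U$ and $V$ have no repeated elements, \eqref{cover} says that the antidiagonals in $S$ and the diagonals in $T$ cover the grid. To a covering we associate the system
\begin{equation}\label{system}
\sum_{u_i+v_j=s}c^{\,s}_{ij}\,x_iy_j=0\quad(s\in S),\qquad\qquad
\sum_{v_j-u_i=t}d^{\,t}_{ij}\,\bar x_iy_j=0\quad(t\in T).
\end{equation}
Each occurrence of an element in $S$ or $T$ gives one equation, with its own complex coefficients.

\begin{egs}\label{examples}
We give a covering for each of the four forms in Lemma \ref{zeros}.

\smallskip
$\bullet$ (A) Let $m=n=a+1$ and $\ell=2r+1$, with $0\leq r<a$. Take
\[
U=V=[0,a],\qquad S=[r+1,\,2a-r-1],\qquad T=[-r,r].
\]
Since $|v-u|\leq\min(u+v,\ 2a-u-v)$, a point with $v-u\notin T$ has $u+v\in S$. For $n=5$ and $r=1$ the picture is the following, where $s$ and $t$ indicate the kind of line which covers a point and $*$ indicates both:
\[
\begin{pmatrix}
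t&t&s&s&s\\
t&*&*&s&s\\
s&*&*&*&s\\
s&s&*&*&t\\
s&s&s&t&t
\end{pmatrix}.
\]

$\bullet$ (B) Let $m=2a+2$, $n=2b+2$ and $L=a+b+1$, so that $k=\ell=L$. Take
\[
U=[0,a]\cup[L,L+a],\quad V=[0,b]\cup[L,L+b],\quad S=[L,L+a+b],\quad T=[-a,b].
\]
The grid is the union of four rectangles. The two which contain $(0,0)$ and $(L,L)$ are covered by the diagonals in $T$, and the other two by the antidiagonals in $S$. Every point is covered exactly once.

\smallskip
$\bullet$ (C) Take $U=[-2h,2h]\setminus\{0\}$ and $V=[-2h-1,2h+1]$. Let $T$ be the set of odd numbers in $[-2h+1,2h-1]$, and let $S$ be the union of $T$ with the set of even numbers in $[-4h,4h]$. If $u+v$ is even, it belongs to $S$. If $u+v$ is odd and $(u,v)$ is not covered, then $|u+v|$ and $|v-u|$ are both at least $2h+1$. The smaller of the two is $\bigl||v|-|u|\bigr|$, so $u=0$, which is excluded.

\smallskip
$\bullet$ (D) Denoting by $\uplus$ the sum of multisets, take
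\[
U=[-h,h],\quad V=[-2h,2h]\uplus[-h,h],\quad S=[-2h,2h]\uplus\{0\},\quad T=[-2h+1,2h-1].
\]
If $|v|>h$, the right-hand side of \eqref{cover} is $1$. Either $u+v\in S$, or $u$ is nonzero and has the sign of $v$, and then $v-u\in T$. If $|v|\leq h$, the right-hand side is $2$. Now $u+v\in S$, and also $v-u\in T$ unless $v=-u=\pm h$. In this last case $S(u+v)=S(0)=2$.
\end{egs}

The essential fact is that no covering is smaller than a critical one. The proof uses the method of Alon's Combinatorial Nullstellensatz (\cite{Al}; see \cite{KR} for multisets).

\begin{lem}\label{lower}
Every covering of size $(m,n,k,\ell)$ satisfies $k+\ell\geq m+n-2$.
\end{lem}

\begin{proof}
Counting all factors with multiplicity, put
\[
\Phi=\prod_{s\in S}(\eta+\xi-s)\prod_{t\in T}(\eta-\xi-t),\qquad f=\prod_{u\in U}(\xi-u),\qquad g=\prod_{v\in V}(\eta-v).
\]
By \eqref{cover}, $\Phi$ vanishes at $(u,v)$ to order at least $U(u)+V(v)-1$, so it lies in the ideal generated by $(\xi-u)^{U(u)}$ and $(\eta-v)^{V(v)}$. This holds at all the common zeros of $f$ and $g$, hence $\Phi\in(f,g)$. The monomials $\xi^i\eta^j$ with $i<m$, $j<n$ are a basis of $\CC[\xi,\eta]/(f,g)$. Division by $f$ and $g$ therefore leaves no remainder, and gives $\Phi=Af+Bg$ with $\deg(Af),\deg(Bg)\leq k+\ell$. Taking the terms of degree $k+\ell$ we find
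\[
(\eta+\xi)^k(\eta-\xi)^\ell\in(\xi^m,\eta^n).
\]

Suppose that $k+\ell\leq m+n-3$. After multiplying by a power of $\eta+\xi$ we may assume that equality holds. Then the polynomial $P(\xi)=(1+\xi)^k(1-\xi)^\ell$, of degree $m+n-3$, has no terms of degree $m-2$ or $m-1$. If $m=1$ or $n=1$, its constant term or its leading term vanishes, which is absurd. Otherwise $0$ is a multiple root of the nonzero polynomial $P^{(m-2)}$. But $P$ has only real roots. By Rolle's theorem the derivative of such a polynomial again has only real roots, and each multiple root of the derivative is a multiple root of the polynomial. By induction $P(0)=0$, a contradiction.
\end{proof}

\begin{thm}\label{covering}
Let $U,V,S,T$ be a covering of size $(m,n,k,\ell)$. For almost all choices of the coefficients, the system \eqref{system} has no solution with $x\neq0$ and $y\neq0$. In particular, if $(m,n,k,\ell)$ is critical, there is a nonsingular pair of codimensions $(k,\ell)$.
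\end{thm}

\begin{proof}
The group $\CC^*\times\CC^*\times S^1$ acts by $x_i\mapsto\alpha z^{u_i}x_i$ and $y_j\mapsto\beta z^{v_j}y_j$. It multiplies the equations \eqref{system} by $\alpha\beta z^s$ and $\bar\alpha\beta z^t$ respectively, so it preserves the zeros of each of them.

Let $\CC^m=\bigoplus X_u$ and $\CC^n=\bigoplus Y_v$ be the decompositions in weight spaces. The pairs of nonzero vectors are the union of finitely many invariant manifolds
\[
\Omega=\prod_{u\in U'}(X_u\setminus0)\times\prod_{v\in V'}(Y_v\setminus0),
\]
where $U'$ and $V'$ are nonempty sets of weights. It is enough to treat one of them. Its real dimension is $2(m'+n')$, where $m'=\sum_{u\in U'}U(u)$ and $n'=\sum_{v\in V'}V(v)$.

We keep only the $k'$ equations with $s\in U'+V'$ and the $\ell'$ equations with $t\in V'-U'$. At every point of $\Omega$ each of them contains a nonzero monomial, and different equations have independent coefficients. Hence they define a map $F$ as in Lemma \ref{sard}, with $q=2(k'+\ell')$.

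If $U'$ and $V'$ consist of one weight each, then $k'+\ell'\geq m'+n'-1$ by \eqref{cover}. So $\dim\Omega-q\leq2$, while the orbits have dimension $4$.

In all other cases the stabilizers are finite, and the orbits have dimension $5$. The sets $U'$ and $V'$, with the multiplicities they have in $U$ and $V$, form together with the retained elements of $S$ and $T$ a covering of size $(m',n',k',\ell')$. By Lemma \ref{lower} we get $\dim\Omega-q\leq4$.

In both cases Lemma \ref{sard} applies, and the first assertion follows. The equations thus define a nonsingular pair of codimensions at most $k$ and $\ell$. In the critical case these are exactly $k$ and $\ell$, by Theorem \ref{kkl}.
\end{proof}

\begin{thm}\label{heokiem}
Let $(m,n,k,\ell)$ be critical, and assume that $|m-n|\leq3$ or $|k-\ell|\leq3$. Then $\CC^m\otimes\CC^n$ contains a nonsingular pair of codimensions $(k,\ell)$ if and only if $(m,n,k,\ell)$ is a Krawtchouk zero. For $m=n$ this happens if and only if $k$ is odd.
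\end{thm}

\begin{proof}
The condition is necessary by Theorem \ref{kkl}. By Lemma \ref{zeros}, a Krawtchouk zero in this range has, up to symmetry, one of the forms (A)--(D). Each critical quadruple of these forms is the size of a covering by Examples \ref{examples}, and we conclude by Theorem \ref{covering}. If $m=n$, only (A) and (B) can occur, and in case (B) the number $k=n-1$ is odd as well.
\end{proof}

\begin{rem}
Case (B), and case (A) with $\min(k,\ell)=1$, were proved in \cite{HK}. The members with $h=1$ of the families (C) and (D) are among the cases of \cite{HKL}.
\end{rem}

\section{Building blocks and their deformations}\label{blocks}

We now pass from subspaces to states. A nonsingular pair need not be the pair of ranges of a PPT state. For this reason we start from a PPT state, which is allowed to be separable, and we move its ranges.

Fix weights $u_i,v_j$ as in \S\ref{pairs}. Let $\cH$ be the real vector space of Hermitian matrices $\rho$ such that $\rho_{PP'}=0$ unless the points $P$ and $P'$ of the grid lie on the same antidiagonal. By \eqref{gamma}, it is equivalent to ask that $\rho^\Gamma_{PP'}=0$ unless $P$ and $P'$ lie on the same diagonal. For a line $\lambda$, we denote by $\rho_\lambda$ the principal submatrix indexed by the points of $\lambda$, taken from $\rho$ if $\lambda$ is an antidiagonal and from $\rho^\Gamma$ if $\lambda$ is a diagonal. A nonzero $\rho\in\cH$ is a PPT state exactly when all the blocks $\rho_\lambda$ are positive semidefinite.

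Let $\sigma\in\cH$ be a PPT state, put $N_\lambda=\ker\sigma_\lambda$, and suppose that some of the lines have been \emph{marked}. We define a space $\cZ_\lambda$ of Hermitian matrices, indexed by the points of $\lambda$, as follows:
\begin{itemize}
\item if $\lambda$ is marked, $B\in\cZ_\lambda$ when the Hermitian form of $B$ vanishes on $N_\lambda^\perp$;
\item if $\lambda$ is not marked, $B\in\cZ_\lambda$ when $\ran B\subset N_\lambda$.
\end{itemize}

\begin{definition}
An \emph{obstruction} for $\sigma$ is a matrix $Z\in\cH$ such that $Z_\lambda\in\cZ_\lambda$ for every line $\lambda$. We say that $\sigma$ is \emph{unobstructed} if its only obstruction is $Z=0$.
\end{definition}

\begin{prop}\label{deform}
Let $\sigma$ be unobstructed. For each marked line $\lambda$, let $N'_\lambda$ be a subspace of the same dimension as $N_\lambda$ and sufficiently close to it. Then there is a PPT state $\rho\in\cH$ such that $\ker\rho_\lambda=N'_\lambda$ for the marked lines, and $\rho_\lambda$ is positive definite for the others.
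\end{prop}

\begin{proof}
Let $\pi_\lambda$ be the orthogonal projection onto $\cZ_\lambda$ with respect to the trace form. For a marked line, $\pi_\lambda(B)=0$ means that $BN_\lambda=0$. For the other lines, $\pi_\lambda(B)$ is the compression of $B$ to $N_\lambda$. We claim that the map
\[
\Lambda:\cH\longrightarrow\bigoplus_\lambda\cZ_\lambda,\qquad\rho\longmapsto\bigl(\pi_\lambda(\rho_\lambda)\bigr)_\lambda
\]
is surjective. Take an element orthogonal to its image. Let $Z$ be the direct sum of its components on the antidiagonals, and $W$ the direct sum of its components on the diagonals. Then $Z+W^\Gamma$ belongs to $\cH$, and $\tr((Z+W^\Gamma)\rho)=\tr(Z\rho)+\tr(W\rho^\Gamma)=0$ for all $\rho\in\cH$. So $W=-Z^\Gamma$, and $Z$ is an obstruction. Hence $Z=W=0$, which proves the claim.

Choose $\tau\in\cH$ such that the component of $\Lambda(\tau)$ is zero on the marked lines, and is the orthogonal projector onto $N_\lambda$ on the others. For small $\varepsilon>0$, the matrix $\sigma'=\sigma+\varepsilon\tau$ has positive definite blocks on the lines which are not marked, and positive semidefinite blocks with kernel $N_\lambda$ on the marked ones. We fix such an $\varepsilon$.

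Now write $N'_\lambda=g_\lambda N_\lambda$, with $g_\lambda$ unitary and close to the identity, and consider the linear map
\[
\Lambda_g:\rho\longmapsto\bigl(\pi_\lambda(g_\lambda^*\rho_\lambda g_\lambda)\bigr)_{\lambda\text{ marked}}.
\]
For $g=1$ it is surjective and vanishes at $\sigma'$. So near $g=1$ its kernel has constant dimension and varies continuously, and the orthogonal projection $\rho$ of $\sigma'$ onto $\ker\Lambda_g$ tends to $\sigma'$ as $g\to1$. For a marked line, $g_\lambda^*\rho_\lambda g_\lambda$ annihilates $N_\lambda$ and is close to $\sigma'_\lambda$, hence it is positive definite on $N_\lambda^\perp$. The other blocks stay positive definite. Thus $\rho$ is as required.
\end{proof}

In our first application all the weights are zero. We take a direct sum of two small building blocks and then modify it generically, keeping the ranks fixed. A scheme of this kind, with a general projection as second step, is used in \cite{FM} for skew--symmetric matrices of constant rank.

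\begin{lem}\label{block}
Let $m,n\geq1$ and $0\leq k\leq(m-1)(n-1)$. There is a PPT state of corank $(k,0)$ on $\CC^m\otimes\CC^n$.
\end{lem}

\begin{proof}
For $z\in\CC$ put $x(z)=(1,z,\dots,z^{m-1})$ and $y(z)=(1,z,\dots,z^{n-1})$. The vectors $x(z)\otimes y(z)$ span the space $H$ of Hankel matrices, which has codimension $(m-1)(n-1)$. The vectors $\overline{x(z)}\otimes y(z)$ span the whole space, because the functions $\bar z^iz^j$ are linearly independent. Choose finitely many $x(z)\otimes y(z)$ which suffice for both spans, and add to them $(m-1)(n-1)-k$ product vectors which are independent modulo $H$. The sum of the matrices $[x\otimes y]$ over all these vectors has corank $(k,0)$.
\end{proof}

\begin{thm}\label{sums}
Let $k+\ell\geq m+n-1$. There is an edge state of corank $(k,\ell)$ on $\CC^m\otimes\CC^n$ in each of the following cases:
\begin{enumerate}
\item $\ell=0$ and $k\leq(m-1)(n-1)$;
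\item $k\leq(m_0-1)(n_0-1)$ and $\ell\leq(m_1-1)(n_1-1)$, for some positive integers with $m_0+m_1=m$ and $n_0+n_1=n$.
\end{enumerate}
\end{thm}

\begin{proof}
In case (1), conjugate the state of Lemma \ref{block} by a unitary matrix close to the identity. The partial transpose remains positive definite, and by Remark \ref{dense} we can arrange that the pair of ranges is nonsingular.

In case (2), split $\CC^m=X_0\oplus X_1$ and $\CC^n=Y_0\oplus Y_1$ into coordinate subspaces of the given dimensions. By Lemma \ref{block} there are PPT states $\sigma_0$ of corank $(k,0)$ on $X_0\otimes Y_0$ and $\sigma_1$ of corank $(\ell,0)$ on $X_1\otimes Y_1$. Let $\sigma$ be the direct sum of $\sigma_0$, of $\sigma_1^\Gamma$ and of the identity on the two remaining summands. It is a PPT state of corank $(k,\ell)$, with
\[
\ker\sigma\subset X_0\otimes Y_0,\qquad\ker\sigma^\Gamma\subset X_1\otimes Y_1.
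\]
Take all the weights equal to zero. There are then two lines, with blocks $\sigma$ and $\sigma^\Gamma$, and we mark both.

Let $Z$ be an obstruction, and suppose that the entry $Z_{(i,j),(i',j')}=Z^\Gamma_{(i',j),(i,j')}$ is not zero. The condition on $Z$ forces one of $e_{ij},e_{i'j'}$ to lie in $X_0\otimes Y_0$. The condition on $Z^\Gamma$ forces one of $e_{i'j},e_{ij'}$ to lie in $X_1\otimes Y_1$. This is impossible, because each of the first two vectors has its first or its second factor in common with each of the last two. So $\sigma$ is unobstructed. By Proposition \ref{deform}, every pair of subspaces close to $(\ran\sigma,\ran\sigma^\Gamma)$ is the pair of ranges of a PPT state, and we conclude by Remark \ref{dense}.
\end{proof}

\section{Edge states in the critical case}\label{states}

In the critical case Remark \ref{dense} is not available, and we replace it with Theorem \ref{covering}. We use the coverings (A) and (B) of Examples \ref{examples}, and we mark the antidiagonals in $S$ and the diagonals in $T$. In these coverings there are no repeated weights, so we index the basis vectors by their weights. The states which we deform are weighted Laplacians of graphs on the grid, with some positive terms added on the diagonal. For Laplacians as PPT states see \cite{BGMSW} and \cite{LGS}.

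We will use twice the following description of $\cZ_\lambda$. Suppose that $\lambda$ is marked and that $N_\lambda$ is spanned by a vector $w$ with positive entries. The Hermitian forms vanishing on $w^\perp$ are the matrices $\eta w^*+w\eta^*$. Hence for every $B\in\cZ_\lambda$ there are complex numbers $\xi_P$ such that
\begin{equation}\label{shape}
B_{PP'}=w_Pw_{P'}\,(\xi_P+\bar\xi_{P'})\qquad(P,P'\in\lambda).
\end{equation}

\begin{prop}\label{square}
Consider the covering {\rm(A)}, with $a\geq3$ and $a\geq2r+2$. There is an unobstructed PPT state $\sigma\in\cH$ with $\dim N_\lambda=1$ for every marked line.
\end{prop}

\begin{proof}
Put $\theta_0=1$ if $r=0$ and $\theta_0=1/2$ if $r\geq1$, and put $\theta_1=\dots=\theta_{a-1}=1$. Define
\begin{equation}\label{sigma}
\sigma=\sum_{0\leq i,j<a}\theta_i\,[e_{i,j+1}-e_{i+1,j}]+\theta_0[e_{00}]+(1-\theta_0)[e_{10}]+[e_{aa}].
\end{equation}
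Then
\begin{equation}\label{sigmagamma}
\sigma^\Gamma=\sum_{0\leq i,j<a}\theta_i\,[e_{ij}-e_{i+1,j+1}]+\theta_0[e_{0a}]+(1-\theta_0)[e_{1a}]+[e_{a0}].
\end{equation}
Indeed the off-diagonal entries correspond under \eqref{gamma}. As for the diagonal ones, set $\theta_{-1}=\theta_a=0$. In both formulas the entry at the point $(i,j)$ is $\theta_{i-1}+\theta_i$ if $0<j<a$, and is $\max(\theta_{i-1},\theta_i)$ if $j=0$ or $j=a$.

So $\sigma$ is a PPT state in $\cH$. Its blocks are positive definite on the antidiagonals $0$ and $2a$ and on the diagonals $\pm a$. If $r\geq1$ they are also positive definite on the antidiagonal $1$ and on the diagonal $a-1$. None of these lines is marked. Every other block is the Laplacian of a path with positive weights, and its kernel is spanned by $(1,\dots,1)$.

We need the following observation.

\smallskip
$(\ast)$ \emph{Let $A_i,B_j$ $(0\leq i,j<a)$ be real numbers such that $A_i+B_j=0$ whenever $|j-i|>r$, and also for $i=j=0$ if $r\geq1$. Then there is a number $c$ with $A_i=c$ and $B_j=-c$ for all $i,j$.}

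\smallskip
In fact the pairs $(0,j)$ and $(i,a-1)$ give a number $c$ with $A_i=-B_j=c$ for $i\leq a-r-2$ and $j\geq r+1$. Symmetrically, $A_i=-B_j=c'$ for $i\geq r+1$ and $j\leq a-r-2$. Since $a-r-2\geq r$, this accounts for all the $A_i$ and $B_j$. If $r\geq1$ we have $c-c'=A_0+B_0=0$. If $r=0$ we have $c=A_1=c'$, because $a\geq3$. This proves $(\ast)$.

Let now $Z$ be an obstruction, and put $g(P)=Z_{PP}=Z^\Gamma_{PP}$. On a marked line the block $Z_\lambda$ has the form \eqref{shape} with $w=(1,\dots,1)$. On any other line all its entries are equal to one real number, which is zero if $\sigma_\lambda$ is positive definite. Therefore, for points $P,P',P''$ of an arbitrary line $\lambda$,
\begin{equation}\label{reim}
\re(Z_\lambda)_{PP'}=\frac{g(P)+g(P')}2,\qquad
\im(Z_\lambda)_{PP''}=\im(Z_\lambda)_{PP'}+\im(Z_\lambda)_{P'P''}.
\end{equation}
Moreover \eqref{gamma} gives, for every square of side $d$ contained in the grid,
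\begin{equation}\label{squares}
Z_{(i,j+d),(i+d,j)}=Z^\Gamma_{(i+d,j+d),(i,j)}.
\end{equation}

$\bullet$ \emph{Real parts.} From \eqref{reim} and \eqref{squares} with $d=1$ we get
\[
g(i,j+1)+g(i+1,j)=g(i,j)+g(i+1,j+1).
\]
So $A_i=g(i+1,j)-g(i,j)$ does not depend on $j$, and $B_j=g(i,j+1)-g(i,j)$ does not depend on $i$. If $|j-i|>r$, the diagonal $j-i$ is not marked and $g$ is constant along it, hence $A_i+B_j=0$. If $r\geq1$, then $g$ vanishes on the antidiagonals $0$ and $1$, hence $A_0=B_0=0$. Since $g(0,0)=0$, it follows from $(\ast)$ that $g(i,j)=c(i-j)$. But $g(a,0)=0$, so $g=0$.

$\bullet$ \emph{Imaginary parts.} For $0\leq i,j<a$, let $b_{ij}$ be the imaginary part of \eqref{squares} with $d=1$. From \eqref{reim} and \eqref{squares} with $d=2$ we get
\[
b_{i,j+1}+b_{i+1,j}=b_{ij}+b_{i+1,j+1}\qquad(0\leq i,j<a-1).
\]
So we can write $b_{ij}=A'_i+B'_j$. The blocks of $Z$ on the lines which are not marked are real. Hence $b_{ij}=0$ for $|j-i|>r$, and $b_{00}=0$ if $r\geq1$. By $(\ast)$ all the $b_{ij}$ vanish.

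By \eqref{reim} the blocks of $Z$ on all the antidiagonals are zero, so $Z=0$.
\end{proof}

\begin{prop}\label{even}
Consider the covering {\rm(B)}, with $a,b\geq1$. There is an unobstructed PPT state $\sigma\in\cH$ with $\dim N_\lambda=1$ for every marked line.
\end{prop}

\begin{proof}
Every point of the grid lies on one line which is marked and on one which is not. A line which is not marked is contained in one of the four rectangles. A marked line meets two of the rectangles, which divide it into two nonempty \emph{halves}.

For $i,i'\in[0,a]$ and $j,j'\in[0,b]$ with $i'-i=j'-j$, we call \emph{large square} $(i,j;i',j')$ the square with vertices $(i,j)$, $(i,L+j')$, $(L+i',j)$ and $(L+i',L+j')$. For a matrix $Z\in\cH$, the entry of this square is
\begin{equation}\label{large}
Z_{(i,L+j'),(L+i',j)}=Z^\Gamma_{(L+i',L+j'),(i,j)}.
\end{equation}
It occurs in the blocks of two marked lines, the antidiagonal $L+i+j'$ and the diagonal $j-i$. Two points in different halves of a marked line are opposite vertices of exactly one large square. Two distinct points in the same half are opposite vertices of a square inside one rectangle, and the other two vertices of that square lie on a line which is not marked.

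Put $w_P=2^i$ for $P=(i,j)\in[0,a]\times[0,b]$, and $w_P=1$ on the other three rectangles. Let $\sigma\in\cH$ be the real symmetric matrix in which the entries of the large squares are $-1$, the other off-diagonal entries are $0$, and
\[
\sigma_{PP}=\frac1{w_P}\sum_{P'}w_{P'}.
\]
Here $P'$ runs over the half not containing $P$ of the marked line through $P$. If $\lambda$ is not marked, $\sigma_\lambda$ is diagonal and positive definite. If $\lambda$ is marked, then
\[
\sigma_\lambda=\sum_{P,P'}\frac{1}{w_Pw_{P'}}\,[\,w_{P'}e_P-w_Pe_{P'}\,],
\]
where $P$ runs over one half and $P'$ over the other. This block is positive semidefinite, and its kernel is spanned by the restriction of $w$ to $\lambda$.

Let $Z$ be an obstruction. Its blocks on the lines which are not marked are zero. Hence, for a marked line $\lambda$, we have $(Z_\lambda)_{PP'}=0$ whenever $P$ and $P'$ are in the same half, including the case $P=P'$. So in \eqref{shape} the numbers $\xi_P$ are purely imaginary and constant on each half. Consequently there are numbers $\alpha_s$ $(0\leq s\leq a+b)$ and $\beta_t$ $(-a\leq t\leq b)$ such that the two sides of \eqref{large} are $\alpha_{i+j'}$ and $2^i\beta_{j-i}$. Thus
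\begin{equation}\label{alphabeta}
\alpha_{i+j'}=2^i\beta_{j-i}\qquad\text{for every large square }(i,j;i',j').
\end{equation}
For $0\leq i<a$ and $0\leq j<b$, the squares $(i,j;i+1,j+1)$ and $(i+1,j+1;i,j)$ give
\[
2^i\beta_{j-i}=\alpha_{i+j+1}=2^{i+1}\beta_{j-i}.
\]
Hence $\alpha_s=0$ for $0<s<a+b$, and $\beta_t=0$ for $-a<t<b$. Finally we apply \eqref{alphabeta} to the squares $(i,j;i,j)$ with $i\in\{0,a\}$ and $j\in\{0,b\}$. Since $a,b\geq1$, we obtain
\[
\alpha_0=\beta_0=0,\qquad\alpha_{a+b}=2^a\beta_{b-a}=0,\qquad2^a\beta_{-a}=\alpha_a=0,\qquad\beta_b=\alpha_b=0.
\]
Therefore $Z=0$.
\end{proof}

The main result follows by putting together these states and the pairs of \S\ref{pairs}.

\begin{thm}\label{main}
Let $m,n\geq3$ and $k+\ell=m+n-2$. Assume that $m=n$ and $k$ is odd, or that $m,n$ are even and $k=\ell$. Then there is an edge state of corank $(k,\ell)$ on $\CC^m\otimes\CC^n$.
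\end{thm}

\begin{proof}
For $m=n=3$ the coranks are $(1,3)$ and $(3,1)$. They are given by the edge states of type $(8,6)$ constructed in \cite{KO} and by their partial transposes. We exclude this case from now on.

If $k=\ell$, then under either assumption $m$ and $n$ are even and at least $4$. We take the covering (B) and the state of Proposition \ref{even}. If $k\neq\ell$, then $m=n=a+1$ with $a\geq3$, and by partial transposition we may assume that $\ell=2r+1<k$. Since $k+\ell=2a$, this means that $a\geq2r+2$. We take the covering (A) and the state of Proposition \ref{square}.

In both cases we have an unobstructed state, with $k$ marked antidiagonals, $\ell$ marked diagonals, and a kernel $N_\lambda$ of dimension one on each of them. For a choice of coefficients in \eqref{system}, let $N'_\lambda$ be spanned by the complex conjugate of the vector of coefficients of the equation attached to $\lambda$. By Theorem \ref{covering} we can choose the coefficients so that \eqref{system} has no solution with $x,y\neq0$, and so that each $N'_\lambda$ has dimension one and is as close as we wish to $N_\lambda$.

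Let $\rho$ be the PPT state given by Proposition \ref{deform}. Then $\ker\rho$ is the direct sum of the $N'_\lambda$ over the marked antidiagonals, and $\ker\rho^\Gamma$ is the direct sum of the $N'_\lambda$ over the marked diagonals. So $\rho$ has corank $(k,\ell)$, and the conditions $x\otimes y\in\ran\rho$, $\bar x\otimes y\in\ran\rho^\Gamma$ are precisely the equations \eqref{system}. Hence $\rho$ is an edge state.
\end{proof}

We order the types by setting $(p,q)\leq(p',q')$ when $p\leq p'$ and $q\leq q'$.

\begin{corol}\label{maximal}
Let $n\geq4$. The edge states on $\CC^n\otimes\CC^n$ have exactly $n+1$ maximal types, namely
\[
(n^2-k,\ n^2-2n+2+k)\quad(k=1,3,\dots,2n-3),\qquad (n^2,(n-1)^2),\qquad ((n-1)^2,n^2).
\]
\end{corol}

\begin{proof}
The first $n-1$ types occur by Theorem \ref{main}. The last two have coranks $(0,2n-1)$ and $(2n-1,0)$. They occur by Theorem \ref{sums}(1) and partial transposition, because $2n-1\leq(n-1)^2$. No two types in the list are comparable.

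Let $(k,\ell)$ be the corank of an edge state. By Theorems \ref{kkl} and \ref{heokiem}, either its type is in the list or $k+\ell\geq2n-1$. Assume the latter. If $k=0$ or $\ell=0$, the type is at most one of the last two. Otherwise let $k_0\leq k$ and $\ell_0\leq\ell$ be the largest possible odd numbers. Their sum is even and at least $2n-3$, hence at least $2n-2$. Decreasing them by steps of two, we reach two positive odd numbers with sum $2n-2$. So the type is at most one of the first $n-1$.
\end{proof}

\begin{corol}\label{box}
Let $n\geq4$ and $0\leq k,\ell\leq(\lfloor n/2\rfloor-1)^2$. There is an edge state of corank $(k,\ell)$ on $\CC^n\otimes\CC^n$ if and only if $k+\ell\geq2n-1$, or $k+\ell=2n-2$ and $k$ is odd.
\end{corol}

\begin{proof}
The condition is necessary by Theorems \ref{kkl} and \ref{heokiem}. It is sufficient by Theorem \ref{main} and by Theorem \ref{sums}(2) with $m_0=n_0=\lfloor n/2\rfloor$.
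\end{proof}

\begin{egs}
On $\CC^4\otimes\CC^4$ the maximal types are
\[
(16,9),\quad(15,11),\quad(13,13),\quad(11,15),\quad(9,16),
\]
and on $\CC^5\otimes\CC^5$ they are
\[
(25,16),\quad(24,18),\quad(22,20),\quad(20,22),\quad(18,24),\quad(16,25).
\]
For $k=1$, Theorem \ref{main} gives edge states of corank $(1,2n-3)$ for every $n\geq3$, without the restriction $n\leq1000$ of \cite{CKK}.
\end{egs}

\section{The bound of Kiem, Kye and Lee revisited}\label{last}

We finish with the consequences for two factors of arbitrary dimensions. Let $R(m,n)$ be the largest value of $\rk\rho+\rk\rho^\Gamma$ for an edge state $\rho$ on $\CC^m\otimes\CC^n$.

\begin{corol}\label{ranksum}
Let $m,n\geq3$. Then
\[
2mn-m-n+1\ \leq\ R(m,n)\ \leq\ 2mn-m-n+2.
\]
The upper value is taken if $m=n$, or if $m$ and $n$ are even. The lower value is taken if there is no Krawtchouk zero $(m,n,k,\ell)$, in particular if $|m-n|=1$ or if $\binom{m+n-2}{m-1}$ is odd.
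\end{corol}

\begin{proof}
The upper bound is Theorem \ref{kkl}, and it is attained in the stated cases by Theorem \ref{main}. If $(m,n)\neq(3,3)$, then $m+n-1\leq(m-1)(n-1)$, and Theorem \ref{sums}(1) gives an edge state of corank $(m+n-1,0)$. This proves the lower bound. By Theorem \ref{kkl} it is the exact value when there is no Krawtchouk zero. For $|m-n|=1$ there is none, by Lemma \ref{zeros}. Finally, the coefficient of $z^{m-1}$ in $(1-z)^k(1+z)^\ell$ is congruent to $\binom{k+\ell}{m-1}$ modulo $2$.
\end{proof}

\begin{rem}
After Theorem \ref{heokiem} and the results of \cite{HK} and \cite{HKL}, the conjecture of Heo and Kiem remains open only for Krawtchouk zeros with
\[
\min(m,n)\geq5,\qquad|m-n|\geq4,\qquad|k-\ell|\geq4.
\]
An example is $(7,11,2,14)$, for which the coefficient is $\binom{14}6-2\binom{14}5+\binom{14}4=0$. By Theorem \ref{covering}, a covering of this size would settle it, but we do not know whether one exists.
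\end{rem}

\begin{rem}
For the families (C) and (D) we have constructed nonsingular pairs, but not edge states. So Corollary \ref{ranksum} leaves two possibilities for $R(4h,4h+3)$ and for $R(2h+1,6h+2)$.
\end{rem}

\end{document}
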